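\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Local utility without differentiability]{Local utility and multivariate risk aversion without differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Machina's criterion for risk aversion, extended to multivariate prospects by Charpentier, Galichon and Henry, presupposes a differentiable preference functional. We remove that hypothesis. A lower semicontinuous functional on distributions with finite mean on $\R^d$ is averse to mean preserving increases in risk if and only if each of its one-sided local utilities agrees almost everywhere with a concave majorant, and it is enough to inspect the smooth ones. We prove corresponding criteria for every integral stochastic order, and for preferences that need be neither complete nor representable. Examples show that one-sidedness, semicontinuity and, for general orders, unbounded local utilities are needed.

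\medskip
\noindent\textbf{MSC class}: 91B16, 60E15, 49J52
\end{abstract}

\maketitle

\section*{Introduction}

Under expected utility, a single function on outcomes decides whether an agent dislikes risk. Machina \cite{Machina} observed that a Fr\'echet differentiable preference functional has such a function attached to each prospect, its \emph{local utility}, and that risk aversion amounts to concavity of all of them. Chew, Karni and Safra \cite{CKS} turned to G\^ateaux derivatives in order to cover rank dependent utility. Charpentier, Galichon and Henry \cite[Theorem~1]{CGH} proved Machina's equivalence for continuous, G\^ateaux differentiable functionals on multivariate prospects. The most general smooth result known to us is due to Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM}: a continuous, G\^ateaux differentiable functional is consistent with an integral stochastic order exactly when its local utilities lie in the closed cone of that order.

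Differentiability fails, however, for criteria as simple as the minimum of two expected utilities. The local utility results we know that dispense with it impose a shape restriction instead: betweenness in Dekel \cite{Dekel}, convex preferences in Cerreia-Vioglio \cite{CV}, a concave Lipschitz functional in Chatterjee and Krishna \cite{CK}, and a convex lower semicontinuous one in Sarver \cite{Sarver}. Chew and Mao \cite{CM} treat continuous univariate preferences, but through Schur concavity. In choice under ambiguity, Ghirardato and Siniscalchi \cite{GS} use Clarke differentials of locally Lipschitz functionals.

We show that neither differentiability nor a substitute for it is needed. We replace the equality that defines a local utility by an inequality, and assume only lower semicontinuity. Theorem~\ref{thm:main} characterizes multivariate risk aversion in this generality and contains \cite[Theorem~1]{CGH}. Theorem~\ref{thm:orders} does the same for all integral stochastic orders, and so extends the criterion of \cite{CMM}. Since indicator functions of open sets are lower semicontinuous, both results pass to incomplete preferences.

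Subgradient tests for monotonicity are classical on open subsets of Hilbert space (Clarke, Stern and Wolenski \cite{CSW}), as are mean value inequalities for semicontinuous functions (Zagrodny \cite{Zagrodny}). They do not settle the question, because the set of prospects has empty interior. A subgradient can be lowered at will on a null set, and it carries information only about directions in which one can move. The difficulty is thus to find a subgradient at a prospect from which a given change in risk is \emph{feasible}. For risk aversion we do so by following a martingale jump process, with the doubling of variables of Crandall and Lions \cite{CL}. For general orders we prove a mean value inequality with a feasible direction, by an iterated perturbation in the manner of Borwein and Preiss \cite{BP}.

Section~\ref{sec:local} introduces one-sided local utilities, and Section~\ref{sec:risk} characterizes risk aversion. Section~\ref{sec:orders} deals with integral stochastic orders, and Section~\ref{sec:pref} with preferences that have no representation. Section~\ref{sec:examples} examines the hypotheses, and we close with a question left open.

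\subsection*{Notation and basic definitions}

A \emph{prospect} is a Borel probability measure on the outcome space, taken from a convex set $\cP$ that contains the Dirac masses $\delta_x$. We write $\ip f\sigma=\int f\,d\sigma$, and $\|\sigma\|_{TV}$ for the total variation norm. Inequalities between measures are setwise. In Sections~\ref{sec:local} and~\ref{sec:risk}, $\cP$ is the set $\cP_1$ of distributions on $\R^d$ with finite mean, endowed with the $1$-Wasserstein distance $W$. Convergence for $W$ is weak convergence together with uniform integrability of $|x|$; see \cite[Theorem~6.9]{Villani}. We abbreviate lower semicontinuous to l.s.c. A functional $\Phi:\cP\to\R$ is \emph{mixture continuous} if $t\mapsto\Phi((1-t)F+tG)$ is continuous on $[0,1]$ for all $F,G$.

\section{One-sided local utility}\label{sec:local}

Call a real valued Borel function $u$ \emph{admissible at $F$} if it is $F$-integrable and its negative part is integrable under every prospect. Then $\ip uG\in(-\infty,+\infty]$ is defined for all $G\in\cP$.

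\begin{definition}[Lower local utility]\label{def:llu}
A function $u$ admissible at $F$ is a \emph{lower local utility} of $\Phi$ at $F$ if, for every $G\in\cP$,
\begin{equation}\label{eq:llu}
\liminf_{t\downarrow0}\frac{\Phi((1-t)F+tG)-\Phi(F)}{t}\ \ge\ \ip u{G-F}.
\end{equation}
\end{definition}

The local utility $U=U_\Phi(\cdot;F)$ of \cite{CGH} is defined by requiring a finite limit and equality in \eqref{eq:llu}. When it exists, testing on Dirac masses shows that the lower local utilities at $F$ are the admissible $u$ such that
\begin{equation}\label{eq:smooth}
u-\ip uF\ \le\ U-\ip UF\quad\text{everywhere.}
\end{equation}
Both sides have zero mean under $F$, so they agree $F$-almost everywhere.

We also use a much more demanding notion, a one-sided form of Machina's Fr\'echet expansion. Fix an integer $m\ge1$, as large as desired.

\begin{definition}[Regular lower local utility]
A lower local utility $u$ at $F\in\cP_1$ is \emph{regular} if it is of class $C^m$, with bounded derivatives of orders $1,\dots,m$, and if, for some constant $C$ and all $G$ near $F$,
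\begin{equation}\label{eq:regular}
\Phi(G)\ \ge\ \Phi(F)+\ip u{G-F}-C\,W(F,G)^2 .
\end{equation}
\end{definition}

Note that \eqref{eq:regular} implies \eqref{eq:llu}, since $W(F,(1-t)F+tG)\le tW(F,G)$. Our only hypothesis in the next section is the following.

\begin{assumption}[Semicontinuity]\label{ass:lsc}
$\Phi:\cP_1\to\R$ is l.s.c.\ with respect to $W$.
\end{assumption}

\section{Lower local utility and mean preserving increases in risk}\label{sec:risk}

\begin{definition}[Risk aversion]
A prospect $G$ is a \emph{mean preserving increase in risk} (MPIR) of $F$ if $\ip cF\ge\ip cG$ for every concave $c:\R^d\to\R$. The functional $\Phi$ is \emph{risk averse} if $\Phi(F)\ge\Phi(G)$ for all such pairs.
\end{definition}

By Strassen's theorem \cite{Strassen}, $G$ is an MPIR of $F$ exactly when there are random vectors $X$ and $Y$ with laws $F$ and $G$ such that $\E[Y|X]=X$.

Lowering a lower local utility on an $F$-null set produces another one, so we cannot ask that all of them be concave. We say that $u$ is \emph{$F$-concave} if some concave function $\R^d\to\R$ is at least $u$ everywhere and equals $u$ $F$-almost everywhere. For continuous $u$ and $F$ of full support, this is ordinary concavity.

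\begin{theorem}[Risk aversion without differentiability]\label{thm:main}
Under Assumption~\ref{ass:lsc}, the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is risk averse.
\item[(ii)] For every $F$, each lower local utility at $F$ lies below a concave lower local utility at $F$, with which it agrees $F$-almost everywhere.
\item[(iii)] For every $F$, each regular lower local utility at $F$ is $F$-concave.
\end{itemize}
If $\Phi$ is continuous, they are also equivalent to:
\begin{itemize}
\item[(iv)] $\Phi(\alpha F+(1-\alpha)\delta_{x^*})\ge\Phi(\alpha F+(1-\alpha)F^*)$ for all $F,F^*$ and $\alpha\in[0,1]$, where $x^*$ is the mean of $F^*$.
\end{itemize}
\end{theorem}

The theorem is in part an existence statement: any failure of risk aversion is witnessed by a regular lower local utility. It also shows that the choice of one-sided derivative is immaterial, as every notion between \eqref{eq:llu} and \eqref{eq:regular} yields the same criterion. If $U_\Phi(\cdot;F)$ exists for all $F$, then by \eqref{eq:smooth} condition (ii) says that all these functions are concave, and we obtain \cite[Theorem~1]{CGH}.

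\begin{remark}
Continuity is assumed in \cite{CGH} for the weak topology, which is more than Assumption~\ref{ass:lsc}. On the whole of $\cP_1$ it leaves only constant risk averse functionals. Indeed, let $X,Y$ have arbitrary laws $F,G\in\cP_1$, and let $Y_\eps$ equal $Y$ with probability $1-\eps$ and $Y+(X-Y)/\eps$ otherwise, according to an independent draw. The law of $Y_\eps$ is an MPIR of $F$ and tends weakly to $G$, so $\Phi(G)\le\Phi(F)$.
\end{remark}

The proof uses two lemmas. The first is a version of a classical formula for the concave envelope
\[
\hat u(x)=\sup\Big\{\sum_i\lambda_iu(y_i):\ x=\sum_i\lambda_iy_i\text{ is a finite convex combination}\Big\}.
\]

\begin{lemma}\label{lem:env}
Let $u$ be admissible at $F$. Then $\hat u$ is either real valued and concave or identically $+\infty$, and for every $G\in\cP_1$,
\[
\ip{\hat u}G\le\sup\{\ip u{G'}:\ G'\text{ is an MPIR of }G\}.
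\]
In particular, if $\ip u{G'}\le\ip uF$ for every MPIR $G'$ of $F$, then $\hat u$ is real valued and equals $u$ $F$-almost everywhere.
\end{lemma}

\begin{proof}
The function $\hat u\ge u$ is concave with values in $(-\infty,+\infty]$. If it is infinite at $x_0$, then $\hat u(x)\ge\frac12\hat u(x_0)+\frac12u(2x-x_0)=+\infty$ for all $x$. Let $g=\hat u-\eps$ with $\eps>0$ if $\hat u$ is finite, and let $g$ be any constant otherwise. In both cases $g$ is continuous, $G$-integrable and strictly below $\hat u$.

Given $x$, choose a convex combination $x=\sum\lambda_iy_i$ with $\sum\lambda_iu(y_i)>g(x)$. Choose also a simplex containing $x$ in its interior, with vertices $w_j$ and barycentric coordinates $\beta_j$. For small $\eta>0$ and $y$ in a small ball around $x$,
\[
P_y=(1-\eta)\sum_i\lambda_i\delta_{y_i}+\eta\sum_j\beta_j\big(x+(y-x)/\eta\big)\,\delta_{w_j}
\]
is a probability with mean $y$, and $\ip u{P_y}>g(y)$. Cover $\R^d$ by a sequence of such balls, and let $A_n$ be the union of the first $n$. Let $G_n$ be obtained from $G$ by replacing each outcome $y\in A_n$ with the lottery $P_y$ of the first ball containing it. Then $G_n$ is an MPIR of $G$ and
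\[
\ip u{G_n}\ge\int_{A_n}g\,dG-\int_{A_n^c}u^-\,dG\longrightarrow\ip gG .
\]
This proves the inequality. The last claim is the case $G=F$.
\end{proof}

The second lemma compensates for the lack of compactness of $\cP_1$. It is a perturbed minimization principle of Stegall's type; see Bertucci \cite{Bertucci} for general principles of this kind on Wasserstein spaces. Fix a smooth convex $\chi:\R\to\R$ with $\chi(s)=s^+$ for $|s|\ge1$ and $\chi(s)\ge s^+$ everywhere. For $R\ge2$, put $\chi_R(x)=\chi(|x|-R)$. This function vanishes for $|x|\le R-1$, and its derivatives of each positive order are bounded uniformly in $R$. Moreover, $\ip{\chi_R}H\to0$ as $R\to\infty$ for each $H\in\cP_1$.

\begin{lemma}\label{lem:perturb}
Let $\cN\subset\cP_1\times[0,1]$ be nonempty and closed, and let $J:\cN\to\R$ be l.s.c.\ and bounded below. Let $K\subset\R^d$ be compact and $\eps>0$. There is a smooth $h\ge0$, vanishing on $K$ and with bounded derivatives of every positive order, such that $J(H,t)+\ip hH$ attains a minimum on $\cN$, of value at most $\inf J+\eps$.
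\end{lemma}

\begin{proof}
Start from $J_{k_0}=J$, where $3\cdot4^{-k_0}\le\eps$. Given $J_k$, with infimum $\alpha_k$, choose $z_k=(H_k,t_k)$ with $J_k(z_k)\le\alpha_k+4^{-k}$. Then choose $R_k$ so that $\chi_{R_k}$ vanishes on $K$ and $\ip{\chi_{R_k}}{H_k}\le2^{-k}$, and set
\[
J_{k+1}(H,t)=J_k(H,t)+2^{-k}\ip{\chi_{R_k}}H .
\]
We have $\alpha_k\le\alpha_{k+1}\le\alpha_k+2\cdot4^{-k}$, so $\alpha_k$ increases to a limit $\alpha\le\alpha_k+\frac83\,4^{-k}$. For $j>k$,
\[
\alpha_k+2^{-k}\ip{\chi_{R_k}}{H_j}\le J_j(z_j)\le\alpha_k+3\cdot4^{-k}.
\]
Thus $\ip{(|x|-R_k)^+}{H_j}\le3\cdot2^{-k}$ for $j>k$. It follows that $|x|$ is uniformly integrable under the $H_j$, and $(z_j)$ has a cluster point $z\in\cN$. For every $k$, lower semicontinuity gives $J_k(z)\le\lim_jJ_j(z_j)=\alpha$. Since $\sup_kJ_k\ge\alpha$ on $\cN$, the point $z$ minimizes $\sup_kJ_k$. Take $h=\sum_k2^{-k}\chi_{R_k}$.
\end{proof}

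We call \emph{spreading operator} a finite sum
\[
Lf(x)=\sum_i\rho_i(x)\int[f(x+z)-f(x)]\,\kappa_i(dz),
\]
where each $\rho_i\ge0$ is smooth with compact support and each $\kappa_i$ is a centered probability with finite support. It acts on measures by $\ip f{\sigma L}=\ip{Lf}\sigma$. It is the bounded generator of a Markov jump process, so $e^{tL}$ maps prospects to prospects and does not increase $\|\cdot\|_{TV}$. Let $K_L$ be the compact union of the sets $\operatorname{supp}\rho_i$ and $\operatorname{supp}\rho_i+\operatorname{supp}\kappa_i$. Then $Fe^{tL}$ agrees with $F$ outside $K_L$, and $Lf=0$ whenever $f$ vanishes on $K_L$. Finally, Jensen's inequality applied to the concave majorant shows that
\begin{equation}\label{eq:Lu}
\ip{Lu}H\le0\quad\text{if $u$ is continuous and $H$-concave.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Rightarrow$ (ii): Let $u$ be a lower local utility at $F$. If $G'$ is an MPIR of $G$, then $(1-t)F+tG'$ is an MPIR of $(1-t)F+tG$. So the left side of \eqref{eq:llu} is at least $\ip u{G'-F}$. By Lemma~\ref{lem:env}, it is at least $\ip{\hat u}G-\ip uF$. Taking $G=F$ shows that $\hat u$ is real valued and equals $u$ $F$-almost everywhere. The same inequality for general $G$ then says that $\hat u$ is a lower local utility.

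(ii) $\Rightarrow$ (iii) is immediate. We prove (iii) $\Rightarrow$ (i) in three steps.

\smallskip
\emph{Step 1: $\Phi(Fe^{tL})\le\Phi(F)$ for every prospect $F$, spreading operator $L$ and $t\ge0$.}
As $tL$ is a spreading operator, it suffices to treat $t=1$. Write $F_t=Fe^{tL}$, normalize $\Phi(F)=0$, and suppose that $\Phi(F_1)>3r$ for some $r>0$.

Let $\cH$ be the $L^2$ Sobolev space on $\R^d$ of some integer order greater than $m+d/2$. It embeds continuously in the space of functions with bounded continuous derivatives up to order $m$. Finite measures therefore belong to its dual, and the dual norm $\|G-H\|_*$ of a difference of prospects is at most a constant times $W(G,H)$. The operator $L$ is bounded on $\cH$; call its norm $\Lambda$. The curve $t\mapsto F_t$ is continuous for $W$, and differentiable for $\|\cdot\|_*$ with derivative $F_tL$.

By Assumption~\ref{ass:lsc} and compactness of the curve, there are $\varrho,C>0$ such that $\Phi(H)\ge-C$ on the closed set
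\[
\cN=\{(H,t)\in\cP_1\times[0,1]:\ W(H,F_t)\le\varrho\},
\]
and $\Phi(H)>3r$ whenever $(H,1)\in\cN$. Fix $A>(C+4r)/\varrho$. Then fix $R$ such that $\chi_R$ vanishes on $K_L$ and $A\ip{\chi_R}F\le r$. On $\cN$, define
\[
J_n(H,t)=\Phi(H)-rt+A\ip{\chi_R}H+ne^{-2\Lambda t}\|H-F_t\|_*^2 .
\]
Since $J_n(F,0)\le r$, Lemma~\ref{lem:perturb} provides $h_n$, vanishing on $K_L$, and a minimizer $(H_n,t_n)$ of $J_n(H,t)+\ip{h_n}H$ with $J_n(H_n,t_n)\le2r$. This gives $\Phi(H_n)\le3r$, hence $t_n<1$. It also gives
\[
A\ip{\chi_R}{H_n}+ne^{-2\Lambda}\|H_n-F_{t_n}\|_*^2\le C+3r .
\]
Along a subsequence, $t_n\to\bar t$ and $H_n\to F_{\bar t}$ for $\|\cdot\|_*$, hence weakly. The images of $H_n$ under the projection onto the ball of radius $R$ then converge for $W$ to the image of $F_{\bar t}$. This projection moves any prospect $H$ by at most $\ip{\chi_R}H$, and $\ip{\chi_R}{F_{\bar t}}=\ip{\chi_R}F$. So, along the subsequence,
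\[
\limsup W(H_n,F_{t_n})\le(C+4r)/A<\varrho .
\]

Fix $n$ with $W(H_n,F_{t_n})<\varrho$, and write $(H,t)=(H_n,t_n)$ and $c=ne^{-2\Lambda t}$. Let $w\in\cH$ represent $H-F_t$, so that $\ip f{H-F_t}=(f,w)_\cH$ for all $f\in\cH$. Minimality in the first variable gives, for $G$ near $H$,
\[
\Phi(G)-\Phi(H)\ge\ip u{G-H}-c\|G-H\|_*^2,\qquad u=-2cw-A\chi_R-h_n .
\]
Thus $u$ is a regular lower local utility at $H$. Minimality in the second variable, which can be increased, gives
\[
-r-2\Lambda c\|w\|_\cH^2-2c\ip{Lw}{F_t}\ge0 .
\]
As $L\chi_R=Lh_n=0$, we obtain
\[
\ip{Lu}H=-2c\ip{Lw}{F_t}-2c(Lw,w)_\cH\ge r>0 .
\]
This contradicts (iii) and \eqref{eq:Lu}.

\smallskip
\emph{Step 2: $\Phi(F+FL)\le\Phi(F)$ whenever $\sum_i\rho_i\le1$.}
Here $F+FL$ is a prospect, so $G_\tau=F+\tau FL$ is a prospect with $G_\tau\ge(1-\tau)F$ for $\tau\in[0,1]$. Let $\mathcal A$ be the set of prospects $H$ that agree with $F$ outside $K_L$ and satisfy $\Phi(H)\le\Phi(F)$. Let $D(\tau)$ be the total variation distance from $G_\tau$ to $\mathcal A$. The function $D$ is Lipschitz and $D(0)=0$.

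Fix $\tau<1$ and $\eps>0$. The measure $F$ has a bounded density $g$ with respect to $G_\tau$. Choose a smooth compactly supported $\tilde g\ge0$ with $\ip{|g-\tilde g|}{G_\tau}\le\eps$. Then $\tilde Lf=\tilde g\,Lf$ defines a spreading operator with $K_{\tilde L}\subset K_L$, and $\|G_\tau\tilde L-FL\|_{TV}\le2\eps$. By Step~1, the contraction $e^{\eta\tilde L}$ maps $\mathcal A$ into itself. Hence, as $\eta\downarrow0$,
\[
D(\tau+\eta)\le D(\tau)+\|G_{\tau+\eta}-G_\tau e^{\eta\tilde L}\|_{TV}\le D(\tau)+2\eps\eta+O(\eta^2).
\]
So $D$ is nonincreasing and $D(1)=0$. For prospects that agree outside $K_L$, convergence in total variation implies convergence for $W$. Assumption~\ref{ass:lsc} now gives the claim.

\smallskip
\emph{Step 3: Every MPIR $G$ of $F$ is a limit of prospects $F+FL$ as in Step~2.}
Take $X,Y$ with laws $F,G$ and $\E[Y|X]=X$. Given $\eps>0$, choose smooth $\rho_1,\dots,\rho_k\ge0$, with supports of diameter at most $\eps$, such that $\rho_0=1-\sum_{i\ge1}\rho_i$ is nonnegative and $\E[\rho_0(X)|Y-X|]\le\eps$. We may assume that $\E\rho_i(X)>0$ for $i\ge1$. Draw an index $I$ with $\mathbb P(I=i\,|\,X,Y)=\rho_i(X)$. For $i\ge1$, let $\kappa_i$ be the law of $Y-X$ given $I=i$. It is centered, because $\E[\rho_i(X)(Y-X)]=0$.

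Conditionally on $I$, let $X'$ have the law of $X$ and be independent of $(X,Y)$. Put $Y'=X'+Y-X$ if $I\ge1$, and $Y'=X$ if $I=0$. Then $\E|Y'-Y|\le2\eps$, and $Y'$ has law
\[
\rho_0F+\sum_{i\ge1}(\rho_iF)*\kappa_i .
\]
Replace each $\kappa_i$ by a centered, finitely supported probability within distance $\eps$ of it. The displayed law becomes $F+FL$ for a spreading operator $L$ as in Step~2, and $W(F+FL,G)\le3\eps$. Step~2 and Assumption~\ref{ass:lsc} yield $\Phi(G)\le\Phi(F)$, which proves (i).

\smallskip
(i) $\Leftrightarrow$ (iv), for continuous $\Phi$: Jensen's inequality shows that (i) implies (iv). The converse is the fusion argument of \cite{CGH}, which we recall in a short form. Take $X,Y$ as in Step~3, and finite partitions $\mathcal F_n$ increasing to $\sigma(X)$. The law of $X_n=\E[X|\mathcal F_n]=\E[Y|\mathcal F_n]$ is obtained from $G$ by replacing the conditional law of $Y$ on each cell with the Dirac mass at its mean. Applying (iv) once per cell shows that its value is at least $\Phi(G)$. Since $X_n\to X$ in $L^1$, we get $\Phi(F)\ge\Phi(G)$.
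\end{proof}

\section{Lower local utility and integral stochastic orders}\label{sec:orders}

A general order is not generated by jumps of single outcomes, and a different argument is required. Let the outcome space $S$ be a metric space, and let $\theta:S\to[1,\infty)$ have compact sublevel sets. In this section the set of prospects is
\[
\cP_\theta=\{F:\ip\theta F<\infty\}.
\]
The space $S$ is separable and $F\mapsto\ip\theta F$ is weakly l.s.c. By Prokhorov's theorem, each set $\cK_R=\{F:\ip\theta F\le R\}$ is compact and metrizable for weak convergence.

\begin{assumption}[Semicontinuity on moment sets]\label{ass:theta}
The restriction of $\Phi:\cP_\theta\to\R$ to each $\cK_R$ is weakly l.s.c.
\end{assumption}

For compact $S$, take $\theta=1$. For $S=\R^d$ and continuous superlinear $\theta$, Assumption~\ref{ass:lsc} implies Assumption~\ref{ass:theta}. By de la Vall\'ee Poussin's criterion, any two elements of $\cP_1$ lie in one such $\cP_\theta$. So $\Phi$ respects an order on $\cP_1$ exactly when it does so on each of these sets.

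\subsection{A mean value inequality with a feasible direction}

\begin{theorem}[Mean value inequality]\label{thm:mvt}
Under Assumption~\ref{ass:theta}, let $F,G\in\cP_\theta$ and $r<\Phi(G)-\Phi(F)$. There exist $H\in\cP_\theta$, $s>0$ and a lower local utility $u$ at $H$, integrable under $F$ and $G$, such that
\[
\ip u{G-F}\ge r\qquad\text{and}\qquad H+s(G-F)\ge0 .
\]
If $\Phi$ is mixture continuous, one can also require $H\ge s(F+G)$.
\end{theorem}

The substance of the theorem is the lower bound on $H$. The natural penalty that enforces such a bound is an essential supremum, which is not differentiable. The next lemma replaces it by a series of differentiable approximations while keeping its effect.

\begin{lemma}\label{lem:vp}
Let $Z$ be a compact metric space, and let $J:Z\to\R$ and $b:Z\to[0,1]$ be l.s.c. Let $b_n$ be continuous functions with $0\le b_n\le b$, such that $\liminf_kb_{n_k}(z_k)\ge b(z)$ whenever $z_k\to z$ and $n_k\to\infty$. Suppose that $b(z_0)=0$, and let $\eps>0$. Then there are summable weights $a_k>0$, indices $n_k$ and a minimizer $z$ of $J+\sum_ka_kb_{n_k}$ such that $b(z)\le\eps$ and $J(z)\le J(z_0)$.
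\end{lemma}

\begin{proof}
For $k\ge1$, let $\eps_k=2^{-k}\eps$ and $a_k=2^{-k}a$, where $a>0$ is so large that $J(z_0)\le\min J+a_1\eps_1$. Put $J_0=J$. Suppose that an l.s.c.\ function $J_{k-1}$ and a point $z_{k-1}$ satisfy
\[
J_{k-1}(z_{k-1})\le\min J_{k-1}+a_k\eps_k .
\]
Let $z_k$ minimize $J_{k-1}+a_kb$. Comparing its value with that of $z_{k-1}$ gives $b(z_k)\le b(z_{k-1})+\eps_k$. By compactness and the hypothesis on $(b_n)$,
\[
\min(J_{k-1}+a_kb_n)\longrightarrow\min(J_{k-1}+a_kb)\qquad(n\to\infty).
\]
Since $b_n\le b$, we can therefore choose $n_k$ such that $J_k=J_{k-1}+a_kb_{n_k}$ satisfies $J_k(z_k)\le\min J_k+a_{k+1}\eps_{k+1}$. This continues the induction.

The $J_k$ converge uniformly to the l.s.c.\ function $J_\infty=J+\sum_ka_kb_{n_k}$, and $(z_k)$ is a minimizing sequence for it. Any cluster point $z$ minimizes $J_\infty$ and has $b(z)\le\sum\eps_k=\eps$. Finally, $J(z)\le J_\infty(z)\le J_\infty(z_0)=J(z_0)$.
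\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mvt}]
Put $\sigma=G-F$, $F_t=F+t\sigma$ and $\phi(t)=\Phi(F_t)-rt$. Then $\phi$ is l.s.c.\ and $\phi(0)<\phi(1)$. In general, set $\gamma(t)=rt$. If $\Phi$ is mixture continuous, choose $\alpha\in(0,1)$ with $\phi(\alpha)<\phi(1)$ and $N>0$ with $\phi(0)+N\alpha^2>\phi(\alpha)$, and set instead $\gamma(t)=rt-N((\alpha-t)^+)^2$. In both cases $\gamma'\ge r$. The function $\Phi(F_t)-\gamma(t)$ attains its minimum $\mu$ at some $t_0$. It does not attain it at $1$ nor, in the mixture continuous case, at $0$.

\smallskip
\emph{Step 1: The penalty.}
There is a sequence of bounded continuous $g_j\ge0$ such that a finite signed measure $\nu$ is nonnegative as soon as all $\ip{g_j}\nu$ are. One may take continuous approximations from below to the indicators of finite unions of sets in a countable base. Let $(f_j)$ enumerate the functions $g_j/\ip{g_j}{F+G}$ whose denominator is positive. On $\cP_\theta\times[0,1]$, define
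\[
y_j(H,t)=\ip{f_j}{F_t-H}\le1,\qquad b=\sup_j\,(y_j^+)^2,\qquad
b_n=\Big(\frac1n\sum_{j=1}^n(y_j^+)^n\Big)^{2/n}
\]
for $n\ge2$. By the choice of the $g_j$,
\begin{equation}\label{eq:dom}
b(H,t)\le\eps^2\quad\Longrightarrow\quad H\ge F_t-\eps(F+G)\qquad(\eps\ge0).
\end{equation}
Let $R=\ip\theta{F+G}$ and $Z=\cK_R\times[0,1]$. Since $n^{-2/n}(y_j^+)^2\le b_n\le b$ for $j\le n$, these functions satisfy the hypotheses of Lemma~\ref{lem:vp} on $Z$.

\smallskip
\emph{Step 2: The prospect $H$.}
Apply Lemma~\ref{lem:vp}, with $\eps^2$ in place of $\eps$, to
\[
J(H,t)=[\Phi(H)-\gamma(t)]+\ip\theta{H-F_t},\qquad z_0=(F_{t_0},t_0).
\]
We obtain a minimizer $(H_\eps,t_\eps)$ of a perturbed function, with $b\le\eps^2$ and $J\le\mu$ at that point. Let $\eps\to0$ along a sequence for which these points converge. At the limit $b$ vanishes, so by \eqref{eq:dom} the limit has the form $(F_{\bar t},\bar t)$. The first term of $J$ has lower limit at least $\Phi(F_{\bar t})-\gamma(\bar t)\ge\mu$, and the second has lower limit at least $0$. As their sum is at most $\mu$, the point $\bar t$ minimizes $\Phi(F_t)-\gamma(t)$, and
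\[
\ip\theta{H_\eps}\longrightarrow\ip\theta{F_{\bar t}}\le R-1 .
\]
We can thus fix $\eps$ so that $z=(H,t)=(H_\eps,t_\eps)$ satisfies $\ip\theta H<R$ and $t\le1-2\eps$, and also $t\ge2\eps$ in the mixture continuous case. By \eqref{eq:dom},
\[
H\ge(1-t-\eps)F+(t-\eps)G .
\]
The required bounds on $H$ follow, with $s=\eps$.

\smallskip
\emph{Step 3: The local utility.}
The point $z$ minimizes $J+B$ on $Z$, where $B=\sum_ka_kb_{n_k}$. As a function of $(y_1,\dots,y_n)$, $b_n$ is convex and differentiable. Its partial derivatives are nonnegative, and the $j$-th one vanishes when $y_j\le0$. At $z$ their sum is at most $2$, because $\sqrt{b_n}$ is $1$-Lipschitz for the maximum norm and $b_n(z)\le1$. Put
\[
v_k=\sum_{j\le n_k}\frac{\partial b_{n_k}}{\partial y_j}(z)\,f_j,\qquad v=\sum_ka_kv_k\ge0 .
\]
We have $\ip{f_j}{F+G}=1$, and $\ip{f_j}H\le1$ whenever $y_j(z)>0$. Hence $\ip{v_k}{F+G+H}\le4$, and $v$ is integrable under $F$, $G$ and $H$.

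Take any $z'=(H',t')\in\cP_\theta\times[0,1]$ and let $z_\tau=(1-\tau)z+\tau z'$. Since $\ip\theta H<R$, we have $z_\tau\in Z$ for small $\tau$. By convexity, the quotients $[b_{n_k}(z_\tau)-b_{n_k}(z)]/\tau$ are at most $1$ and decrease as $\tau\downarrow0$. Monotone convergence gives
\[
\lim_{\tau\downarrow0}\frac{B(z_\tau)-B(z)}\tau=(t'-t)\ip v\sigma-\ip v{H'-H}\in[-\infty,\infty).
\]
With $z'=(H',t)$, minimality of $z$ yields
\[
\liminf_{\tau\downarrow0}\frac{\Phi((1-\tau)H+\tau H')-\Phi(H)}\tau\ge\ip{v-\theta}{H'-H}.
\]
With $z'=(H,1)$, it yields $\ip{v-\theta}\sigma\ge\gamma'(t)\ge r$. Both inequalities survive if $v$ is reset to $0$ on $\{v=\infty\}$, a set that is null for $F$, $G$ and $H$. Then $u=v-\theta\ge-\theta$ is the required lower local utility.
\end{proof}

\subsection{Consistency with an integral order}

Let $\cC$ be a convex cone of Borel functions on $S$ that contains the constants and whose members are integrable under every $F\in\cP_\theta$. Write $F\succeq_\cC G$ if $\ip cF\ge\ip cG$ for all $c\in\cC$. Subject to integrability, the increasing, concave, increasing concave and supermodular functions are examples. The functional $\Phi$ is \emph{consistent} with $\succeq_\cC$ if $F\succeq_\cC G$ implies $\Phi(F)\ge\Phi(G)$.

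The following notion plays the part of $F$-concavity. A function $u$ admissible at $H$ is \emph{of class $\cC$ at $H$} if, for every $M\in\cP_\theta$ under which $u$ is integrable,
\begin{equation}\label{eq:class}
\inf_{c\in\cC}\big\{\ip{|u-c|}H+\ip{(u-c)^+}M\big\}=0 .
\end{equation}

\begin{theorem}[Integral orders without differentiability]\label{thm:orders}
Under Assumption~\ref{ass:theta}, the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is consistent with $\succeq_\cC$.
\item[(ii)] For every $H$ and every lower local utility $u$ at $H$, $H\succeq_\cC G$ implies $\ip uH\ge\ip uG$.
\item[(iii)] For every $H$, each lower local utility at $H$ is of class $\cC$ at $H$.
\end{itemize}
If $\Phi$ is mixture continuous, they are also equivalent to:
\begin{itemize}
\item[(iv)] For every $H$, each lower local utility at $H$ lies in the closure of $\cC$ in $L^1(H)$.
\end{itemize}
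\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
(i) $\Rightarrow$ (ii): If $H\succeq_\cC G$, then $H\succeq_\cC(1-t)H+tG$, so the difference quotients of $\Phi$ at $H$ toward $G$ are nonpositive.

(ii) $\Rightarrow$ (iii): Fix $H$, $u$ and $M$. For $f\in L^1(H+M)$, let $p(f)$ be the infimum in \eqref{eq:class} with $f$ in place of $u$. The functional $p$ is sublinear and is bounded by the norm. By the Hahn--Banach theorem, there is a signed measure $\nu$ with $|\nu|\le H+M$ such that $\ip f\nu\le p(f)$ for all $f$, and $\ip u\nu=p(u)$. Since $p$ vanishes on $\cC$, we have $\ip c\nu\le0$ for $c\in\cC$, and in particular $\nu(S)=0$. For $f\ge0$, we have $-\ip f\nu\le p(-f)\le\ip fH$. So $G=H+\nu$ belongs to $\cP_\theta$ and $H\succeq_\cC G$. By (ii), $p(u)=\ip u{G-H}\le0$.

(iii) $\Rightarrow$ (i): Suppose that $F\succeq_\cC G$ and $\Phi(G)>\Phi(F)$. Apply Theorem~\ref{thm:mvt} with some $r>0$, and let $M=H+s(G-F)\in\cP_\theta$. For every $c\in\cC$,
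\[
0<sr\le\ip u{M-H}\le\ip{u-c}{M-H}\le\ip{|u-c|}H+\ip{(u-c)^+}M ,
\]
which contradicts \eqref{eq:class}.

Clearly (iii) implies (iv). If $\Phi$ is mixture continuous, the preceding argument can be run with $H\ge s(F+G)$. It gives $sr\le s\ip{u-c}{G-F}\le\ip{|u-c|}H$ for all $c\in\cC$, which contradicts (iv). So (iv) implies (i).
\end{proof}

If $\Phi$ has a local utility in $\cC$ at every prospect, then (iii) holds by \eqref{eq:smooth}, and we recover the sufficient condition of \cite{CMM}. Upper semicontinuous functionals are covered by applying the theorem to $-\Phi$ and $-\cC$.

It is also shown in \cite{CMM} that the local utilities of a differentiable functional represent the largest part of the preference that obeys the independence axiom. This too extends.

\begin{corollary}[Expected utility core]
Let $\Phi$ be mixture continuous and satisfy Assumption~\ref{ass:theta}. For $F,G\in\cP_\theta$, the following are equivalent.
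\begin{itemize}
\item[(a)] $\Phi(\lambda F+(1-\lambda)M)\ge\Phi(\lambda G+(1-\lambda)M)$ for all $\lambda\in(0,1]$ and $M\in\cP_\theta$.
\item[(b)] $\ip uF\ge\ip uG$ whenever $u$ is a lower local utility at a prospect $H$ with $H\ge s(F+G)$ for some $s>0$.
\end{itemize}
\end{corollary}

\begin{proof}
If (a) holds and $H\ge s(F+G)$, then $\Phi(H+ts(G-F))\le\Phi(H)$ for $t\in[0,1]$, so $\ip u{G-F}\le0$. If (a) fails, Theorem~\ref{thm:mvt} applied to the two mixtures, with $r>0$, contradicts (b).
\end{proof}

\section{Preferences without a representation}\label{sec:pref}

Let $\succsim$ be a reflexive and transitive relation on $\cP$, not necessarily complete. It is \emph{risk averse}, or \emph{consistent with $\succeq_\cC$}, if it contains the corresponding order. Allen \cite{Allen} based local utility on smooth indifference surfaces. The next definition is a one-sided version of that idea.

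\begin{definition}[Ordinal local utility]
A function $u$ admissible at $H$ is an \emph{ordinal local utility} at $H$ if, whenever $\ip uG>\ip uH$, the relation $H\succsim(1-t)H+tG$ fails for all sufficiently small $t>0$.
\end{definition}

For a complete preference, this says that the agent strictly prefers a small enough move toward any prospect with higher expected $u$.

\begin{theorem}[Ordinal criterion]\label{thm:pref}
Write $\mathcal L(F)=\{G:F\succsim G\}$.
\begin{itemize}
\item[(a)] Let $\cP=\cP_1$ and let each $\mathcal L(F)$ be closed for $W$. Then $\succsim$ is risk averse if and only if, for every $H$, each ordinal local utility at $H$ is $H$-concave.
\item[(b)] Let $\cP=\cP_\theta$ and let each $\mathcal L(F)\cap\cK_R$ be weakly closed. Then $\succsim$ is consistent with $\succeq_\cC$ if and only if, for every $H$, each ordinal local utility at $H$ is of class $\cC$ at $H$.
\end{itemize}
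\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pref}]
Suppose that $\succsim$ contains the order, and that $H$ dominates $G$ in that order. Then $H\succsim(1-t)H+tG$ for all $t$, so every ordinal local utility at $H$ satisfies $\ip uG\le\ip uH$. Lemma~\ref{lem:env} gives necessity in (a). The proof of (ii) $\Rightarrow$ (iii) in Theorem~\ref{thm:orders} gives it in (b).

Conversely, fix $F$, and let $\Phi$ equal $0$ on $\mathcal L(F)$ and $1$ elsewhere. It satisfies Assumption~\ref{ass:lsc} in case (a) and Assumption~\ref{ass:theta} in case (b). Let $u$ be a lower local utility of $\Phi$ at $H$, and let $\ip uG>\ip uH$. For small $t>0$, the mixture $H_t=(1-t)H+tG$ has $\Phi(H_t)>\Phi(H)$. So $F\succsim H$ holds and $F\succsim H_t$ fails, and by transitivity $H\succsim H_t$ fails. Thus $u$ is an ordinal local utility at $H$. By Theorem~\ref{thm:main} or Theorem~\ref{thm:orders}, $\Phi$ respects the order. As $\Phi(F)=0$, every prospect dominated by $F$ lies in $\mathcal L(F)$.
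\end{proof}

\section{The role of the hypotheses}\label{sec:examples}

\begin{example}[Two-sided local utilities are not enough]
Let $\psi$ be the Cantor function, extended by $1$ on $[1,\infty)$, and let $\Phi(F)=\psi(\ip{|x|}F)$ on $\cP_1$. This functional is continuous. It is not risk averse, since it ranks $\frac12(\delta_e+\delta_{-e})$ above $\delta_0$ for a unit vector $e$. If $\ip{|x|}F$ is outside the Cantor set, the local utility at $F$ is constant. Otherwise $\ip{|x|}F$ lies, for each $k$, in an interval of length $3^{-k}$ on which $\psi$ rises by $2^{-k}$. The difference quotients toward $\delta_0$ or toward $\delta_{2e}$ are then unbounded, and there is no local utility at $F$. So $U_\Phi(\cdot;F)$ is concave wherever it exists.
\end{example}

\begin{example}[Semicontinuity cannot be dropped]
Let $\Phi(F)$ be minus the total mass of the atoms of $F\in\cP_1$. This functional is affine in mixtures and Lipschitz in total variation. It ranks a centered Gaussian above $\delta_0$, so it is not risk averse. Let $u$ be a lower local utility at $F$, normalized by $\ip uF=\Phi(F)$. Testing on Dirac masses gives $u\le-1$. Since $\Phi(F)\ge-1$, we have $u=-1$ $F$-almost everywhere. So every lower local utility at $F$ is $F$-concave.
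\end{example}

\begin{example}[The conditions labeled (iv) need continuity]
Let $\Phi$ equal $0$ at $F_0$ and $1$ elsewhere. If $F_0\in\cP_1$ has no atoms, $\Phi$ satisfies Assumption~\ref{ass:lsc} and (iv) of Theorem~\ref{thm:main}, but is not risk averse. If $S=[-1,1]$, $\theta=1$ and $F_0=\delta_0$, every lower local utility at any $H$ is $H$-almost everywhere constant. So (iv) of Theorem~\ref{thm:orders} holds for the continuous concave functions, and again $\Phi$ is not risk averse.
\end{example}

One might hope that smooth, or at least bounded, local utilities would suffice for every order, as the smooth ones do in Theorem~\ref{thm:main}. This is false even for continuous concave functionals on a compact interval.

\begin{example}[General orders need unbounded local utilities]\label{ex:unbounded}
Let $S=[0,1]$ and $\theta=1$, let $\lambda$ be Lebesgue measure, and let $\cC=\{c\in C[0,1]:\ip c\lambda\ge c(0)\}$. Then $H\succeq_\cC G$ if and only if $H-G=s(\lambda-\delta_0)$ for some $s\ge0$. For each $k\ge1$, choose continuous functions $h_{k,1},\dots,h_{k,2^k}$ with values in $[0,1]$ and disjoint supports in $(0,1)$, each equal to $1$ on some open interval $I_{k,j}$. Define
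\[
\Phi(H)=\sum_{k\ge1}k\min_j\ip{h_{k,j}}H-5\ip xH .
\]
The $k$-th term is at most $k2^{-k}$, so $\Phi$ is weakly continuous and concave. It is not consistent with $\succeq_\cC$, because $\Phi(\lambda)\le2-\frac52<0=\Phi(\delta_0)$.

Suppose that $H\succeq_\cC G$ for some $G\ne H$. Then $H\ge s\lambda$ for some $s>0$. Given $k$, let $j$ attain the $k$-th minimum at $H$, and put $I=I_{k,j}$, so that $H(I)>0$. Moving a fraction $t$ of the mass of $I$ to the point $0$ changes $\Phi$ by at most $t(5-k)H(I)$. Any lower local utility $u$ at $H$ therefore has $\sup_Iu\ge u(0)+k-5$ for every $k$, and is unbounded.

Bounded lower local utilities thus occur only at prospects that dominate no other prospect. They all satisfy (ii) of Theorem~\ref{thm:orders} trivially, and hence also (iii) and (iv).
\end{example}

\section*{Conclusion}

Once local utilities are taken one-sided, their concavity characterizes multivariate risk aversion for every lower semicontinuous functional, and for every transitive and reflexive preference with closed lower contour sets. The same principle holds for all integral stochastic orders. There, by Example~\ref{ex:unbounded}, local utilities must be allowed to be unbounded.

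One question remains. For a general order on $\cP_1$, Theorem~\ref{thm:orders} is applied on each $\cP_\theta$, so its local utilities control only directions with a finite $\theta$-moment. Theorem~\ref{thm:main} shows that this restriction is unnecessary for risk aversion. We do not know whether it can be removed for every order.

\end{document}
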